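\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bd}{\partial}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\link}{lk}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
{\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}}
\numberwithin{equation}{section}

\title[Contractibility and Koszul duality]{Contractibility, quiver relations and Koszul duality for left regular bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Margolis, Saliola and Steinberg determined the homology, the quiver presentation and the Koszul dual attached to a connected CW left regular band. We remove the CW hypothesis and strengthen the topological conclusions. Every connected left regular band is shown to be contractible, which answers a question of theirs. For all such semigroups we give explicit quiver relations over any commutative ring, describe the Yoneda product as a cup product and deduce a criterion for Koszulity. We then characterize the left regular bands for which the conclusions of the CW theory hold: they are those built from homology spheres. Finally, open intervals in the support semilattice of a connected CW left regular band are homotopy Cohen-Macaulay, but need not be shellable.
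\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We first recall what is known about the topology and the representation theory of left regular bands, and then state our results. All semigroups, posets and complexes in this paper are finite.

\subsubsection*{Left regular bands and poset topology}
A left regular band is a semigroup in which $x^2=x$ and $xyx=xy$. Interest in the algebras of these semigroups goes back to the work of Bidigare, Hanlon and Rockmore~\cite{BHR} and of Brown~\cite{Brown} on random walks. Saliola computed their quivers~\cite{Sal07}, and for the face monoid of a hyperplane arrangement he also found the relations and proved that the algebra is Koszul~\cite{Sal09}. Among the problems posed in~\cite{Sal07} are to describe the quiver relations in general, to decide which left regular bands have Koszul algebras, and to identify the Koszul duals.

Margolis, Saliola and Steinberg~\cite{MSS15,MSS} brought poset topology to bear on the subject. A left regular band $B$ is a poset, and it maps onto its support semilattice $\Lambda(B)$. The elements with support at least $X$ form the contraction $B_{\geq X}$. One calls $B$ \emph{connected} if all its contractions are connected posets. This holds for every monoid, and it is equivalent to $\mathbb ZB$ having an identity. For $X<Y$, let $\Delta(X,Y)$ be the order complex of the part of $B_{\geq X}$ lying strictly below a fixed element of support $Y$. The reduced cohomology of $\Delta(X,Y)$ gives the $\Ext$-spaces between the simple modules $\Bbbk_X$ and $\Bbbk_Y$.

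The main theorem of~\cite{MSS} concerns connected \emph{CW left regular bands}, whose contractions are face posets of regular CW complexes. It says that $B$ is then acyclic and that $\Lambda(B)$ is graded with Cohen-Macaulay open intervals. Over a field $\Bbbk$, the algebra $\Bbbk B$ is the path algebra of the Hasse diagram of $\Lambda(B)$ modulo the sum of the paths of length two. It is Koszul dual to an incidence algebra, and cellular chains give the minimal resolutions of its simple modules.

Steinberg~\cite{St26} has since proved that this presentation is valid over $\mathbb Z$. He also showed that every connected band has an integral bound quiver presentation, with an explicit quiver, and extended this to $\mathcal R$-trivial semigroups in~\cite{St26b}; these general theorems do not supply the relations. Commins and Steinberg~\cite{CS} have developed an equivariant version of the theory.

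\subsubsection*{Arbitrary connected left regular bands}
Our first theorem needs no CW hypothesis.

\begin{Thm}\label{t:A}
Let $B$ be a connected left regular band and $\Bbbk$ a commutative ring with unit.
\begin{enumerate}
\item The poset $B$ is contractible. So is the fixed subposet of every solvable group of automorphisms of $B$.
\item $\Bbbk B\cong \Bbbk Q/I$, where $Q$ has an arrow $X\to Y$ for each component of $\Delta(X,Y)$ but one, and $I$ has one explicit generator for each member of a generating set of $H_1(\Delta(X,Y);\Bbbk)$, for $X<Y$.
\item The opposite of the Yoneda algebra $\bigoplus_{X,Y}\Ext^\bullet_{\Bbbk B}(\Bbbk_X,\Bbbk_Y)$ is the cohomology $H(B)$ of an explicit algebra $\EE(B)$ of relative simplicial cochains under a cup product.
\item If $\Bbbk$ is a field, then $\Bbbk B$ is Koszul if and only if $\EE(B)$ is formal. The Koszul dual is then $H(B)$.
\end{enumerate}
\end{Thm}

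Item (1) answers the question that follows~\cite[Theorem~5.5]{MSS}, where acyclicity is proved. Item (2) solves Saliola's problem on relations. Item (4) comes from (3) by a general principle of Koszul duality. A thirteen-element example shows that formality cannot be replaced by the condition that $H(B)$ be generated in degrees $0$ and $1$.

\subsubsection*{Cohen-Macaulay left regular bands}
Let $\Bbbk$ be a field. Call a connected left regular band \emph{Cohen-Macaulay} over $\Bbbk$ if each $\Delta(X,Y)$ is Cohen-Macaulay over $\Bbbk$. Call it a \emph{homology CW left regular band} over $\Bbbk$ if each $\Delta(X,Y)$ is a $\Bbbk$-homology sphere. The next theorem determines the exact scope of the CW theory.

\begin{Thm}\label{t:B}
Let $B$ be a connected left regular band and $\Bbbk$ a field.
\begin{enumerate}
\item $B$ is Cohen-Macaulay over $\Bbbk$ if and only if the open intervals of $\Lambda(B)$ are Cohen-Macaulay over $\Bbbk$, each arrow of the quiver of $\Bbbk B$ joins a covering pair, and $\Bbbk B$ is Koszul.
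\item $B$ is a homology CW left regular band over $\Bbbk$ if and only if the open intervals of $\Lambda(B)$ are Cohen-Macaulay over $\Bbbk$ and $\Bbbk B$ is isomorphic to the path algebra of the Hasse diagram of $\Lambda(B)$ modulo the ideal generated by the sum of the paths of length two.
\end{enumerate}
\end{Thm}

We also construct the minimal resolutions of the simple modules in these cases. Both classes are strictly larger than that of connected CW left regular bands. For the latter we can say more.

\begin{Thm}\label{t:C}
If $B$ is a connected CW left regular band, then each open interval of $\Lambda(B)$ is homotopy Cohen-Macaulay. There is a four-dimensional CW left regular band monoid whose CW complex is not collapsible and whose support lattice is not shellable.
\end{Thm}

Thus neither topological conclusion, once improved from homology to homotopy, can be improved further to its usual combinatorial counterpart. We have not been able to decide whether solvability is needed in Theorem~\ref{t:A}(1).

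\subsubsection*{Outline}
Section~\ref{s:prelim} fixes notation and states the results that we use from~\cite{MSS}. Theorem~\ref{t:A} is proved in Sections~\ref{s:top}, \ref{s:quiver} and~\ref{s:koszul}, which are independent of one another. Section~\ref{s:cm} contains the proofs of Theorem~\ref{t:B} and of the first half of Theorem~\ref{t:C}. In Section~\ref{s:ex} we attach a left regular band to each simplicial complex and obtain the examples.

\section{Left regular bands and their algebras}\label{s:prelim}
This section collects background material. We refer to~\cite{Bj} for poset topology and to~\cite{BGS,GMV} for Koszul algebras.

\subsection{Posets}
We do not distinguish between a poset and its order complex. Quillen's fiber lemma~\cite{Quillen} states that an order preserving map $f\colon P\to P'$ is a homotopy equivalence if $f^{-1}(P'_{\geq p})$ is contractible for all $p\in P'$.

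Let $\Bbbk$ be a field. A complex is \emph{$n$-connected over $\Bbbk$} if its reduced homology over $\Bbbk$ vanishes in degrees at most $n$. As usual, $(-1)$-connected means non-empty and $(-2)$-connected is no condition. A complex is \emph{Cohen-Macaulay} over $\Bbbk$ if the link $K$ of each face, including the empty face, is $(\dim K-1)$-connected over $\Bbbk$. It is a \emph{$\Bbbk$-homology sphere} if, in addition, the top reduced homology of each link is one-dimensional. Ordinary connectivity in place of connectivity over $\Bbbk$ defines \emph{homotopy Cohen-Macaulay} complexes.

For a poset, both Cohen-Macaulay conditions may be tested on the open intervals of the poset with a minimum and a maximum adjoined. A Cohen-Macaulay complex is pure, and any two of its facets are joined by a gallery.

\subsection{Left regular bands}
The following facts are in~\cite[Sections~2 and~3]{MSS}. A left regular band $B$ is ordered by $a\leq b$ if $ba=a$. Left multiplication preserves this order, and $bB=B_{\leq b}$. The support map $\sigma\colon B\to\Lambda=\Lambda(B)$ is a homomorphism onto a meet semilattice, and $\sigma(a)\leq \sigma(b)$ if and only if $ab=a$. It preserves strict inequalities. If $\sigma(a)=\sigma(b)$, then left multiplication by $a$ is an isomorphism $bB\to aB$.

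Put $L_X=\sigma^{-1}(X)$ and $B_{\geq X}=\sigma^{-1}(\Lambda_{\geq X})$, and fix $e_X\in L_X$. For $X\leq Y$ let
\[\Delta[X,Y]=e_YB_{\geq X},\qquad \Delta(X,Y)=\Delta[X,Y]\setminus\{e_Y\}.\]
Each chain of the interval $[X,Y]$ lifts to a chain of $\Delta[X,Y]$. Hence $\dim\Delta(X,Y)=\rk[X,Y]-1$ when $\Lambda$ is graded. For $X<Y$, the minimal elements of $\Delta(X,Y)$ are those of support $X$.

\subsection{Algebras}
From now on $B$ is connected, and so $\Bbbk B$ is unital for each commutative ring with unit $\Bbbk$~\cite[Theorem~4.15]{MSS}. The elements defined recursively by
\begin{equation}\label{e:eta}
\eta_X=e_X-\sum_{W<X}e_X\eta_W
\end{equation}
are orthogonal idempotents with sum $1$, and $\eta_X$ is a linear combination of elements of $e_XB$. For $b\in B$ one has
\begin{equation}\label{e:absorb}
b\eta_X=0\ \text{ if } \sigma(b)\ngeq X,\qquad \eta_Xb=\eta_X\ \text{ if }\sigma(b)\geq X;
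\end{equation}
see~\cite[Theorem~4.2]{MSS}. It follows that $\eta_X\Bbbk B\eta_X=\Bbbk\eta_X$ and that $\eta_Y\Bbbk B\eta_X=0$ unless $X\leq Y$.

A $\Bbbk B_{\geq X}$-module becomes a $\Bbbk B$-module when the remaining elements of $B$ act as zero. In this way we obtain the trivial module $\Bbbk_X$, the module $\Bbbk L_X$ and the simplicial chain complex $P_X$ of $B_{\geq X}$. The map $b\mapsto b\eta_X$ is an isomorphism $\Bbbk L_X\to \Bbbk B\eta_X$~\cite[Theorem~4.6]{MSS}. Over a field the $\Bbbk_X$ are the simple modules. The next statement combines~\cite[Corollary~5.13, Lemma~5.16 and Theorem~5.18]{MSS}.

\begin{Thm}[Margolis, Saliola, Steinberg]\label{t:mss}
The augmentation $P_X\to\Bbbk_X$ is a projective resolution. If $X\nleq Y$, then $\Hom_{\Bbbk B}(P_X,\Bbbk_Y)=0$. If $X\leq Y$, then composition with left multiplication by $e_Y$ is an isomorphism
\[C^\bullet(\Delta[X,Y],\Delta(X,Y);\Bbbk)\longrightarrow \Hom_{\Bbbk B}(P_X,\Bbbk_Y),\]
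and so $\Ext^n_{\Bbbk B}(\Bbbk_X,\Bbbk_Y)\cong\til H^{n-1}(\Delta(X,Y);\Bbbk)$.
\end{Thm}

\section{The topology of connected left regular bands}\label{s:top}
In this section we prove Theorem~\ref{t:A}(1). The key point is that connectedness passes to stabilizers, which makes an induction possible.

\begin{Lemma}\label{l:stab}
Let a connected left regular band $B$ act on the left of a set $\Omega$ and let $x\in\Omega$. If $S=\Stab(x)=\{b\in B\mid bx=x\}$ is non-empty, then it is a connected left regular band.
\end{Lemma}
\begin{proof}
A contraction of $S$ is the stabilizer of $x$ in a contraction of $B$, and contractions of $B$ are connected left regular bands. It is therefore enough to prove that the poset $S$ is connected.

Write the identity of $\mathbb ZB$ as $\sum_{b\in B}c_bb$ and let $s\in S$. Since $bsx=bx$, we have $bs\in S$ if and only if $b\in S$. Keeping only the terms that lie in $S$ in the equation $s=\sum_{b\in B}c_b\,bs$, we obtain
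\[s=\sum_{b\in S}c_b\,bs.\]
Now $bs\leq b$, so $bs$ and $b$ have the same class in $H_0(S;\mathbb Z)$ for $b\in S$. Thus $[s]=\sum_{b\in S}c_b[b]$. This does not depend on $s$, and hence $S$ is connected.
\end{proof}

\begin{Thm}\label{t:contractible}
Every connected left regular band is contractible.
\end{Thm}
\begin{proof}
We use induction on $|B|$. Let $e\in B$. Since $eaeb=eab$, the rule $b\cdot c=ebc$ defines an action of $B$ on $eB$. The order preserving map $\varphi_e\colon B\to eB$ given by $\varphi_e(b)=eb$ satisfies
\[\varphi_e^{-1}\bigl((eB)_{\geq c}\bigr)=\{b\in B\mid ebc=c\}=\Stab(c)\]
for $c\in eB$. This set contains $e$, so it is a connected left regular band by Lemma~\ref{l:stab}.

Suppose that, for some $e$, all these stabilizers are proper subsets of $B$. They are then contractible by induction, and $\varphi_e$ is a homotopy equivalence by Quillen's fiber lemma. As $eB$ has a maximum, $B$ is contractible.

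Otherwise, for each $e\in B$ there is $c_e\in eB$ with $\Stab(c_e)=B$. This says that $c_e$ is the minimum of $eB=B_{\leq e}$. If $e\leq f$, then $c_f\leq c_e\leq e$, whence $c_f=c_e$. Because $B$ is connected, $c_e$ is independent of $e$. It is therefore a minimum of $B$, and again $B$ is contractible.
\end{proof}

\begin{Cor}\label{c:solvable}
Let $G$ be a solvable group of automorphisms of a connected left regular band $B$. Then the set $B^G$ of fixed points is a non-empty connected left regular band, and hence is contractible.
\end{Cor}
\begin{proof}
If $N$ is normal in $G$, then $B^G=(B^N)^{G/N}$. So we may assume that $G$ has prime order $p$. By Smith theory~\cite[Chapter~III]{Bredon}, the fixed subposet of $G$ in a contractible $G$-poset is $\mathbb F_p$-acyclic, and in particular is non-empty and connected. Thus $B^G\neq\emptyset$ by Theorem~\ref{t:contractible}. For $b\in B^G$, the contraction $\{a\in B\mid ba=b\}$ is $G$-invariant and contractible. Its fixed subposet, which is the contraction of $B^G$ to the support of $b$, is therefore connected.
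\end{proof}

\begin{Rmk}
Corollary~\ref{c:solvable} does not follow from the contractibility of $B$ alone, since some solvable groups act on finite contractible complexes without fixed points~\cite{Oliver}.
\end{Rmk}

\section{Quiver presentations}\label{s:quiver}
Let $\Bbbk$ be a commutative ring with unit. We present $\Bbbk B$ by evaluating a $1$-cochain, with values in a path algebra, on the cycles of $\Delta(X,Y)$. The quiver is the known one~\cite{Sal07,MSS}, and our arrows have the same form as those of~\cite{St26}. What is new is the description of the relations.

\subsection{The relations}
For $X<Y$, choose a root $r_C$ in each component $C$ of $\Delta(X,Y)$. We call the component of $e_Ye_X$ the \emph{base component} and take $e_Ye_X$ as its root. For each vertex $b\in C$ choose an integral $1$-chain $\gamma_b$ with boundary $b-r_C$, where $\gamma_b=0$ if $b$ is the root. An edge $a<b$ is written $[a,b]$ and has boundary $b-a$.

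Let $Q$ have vertex set $\Lambda$ and an arrow $\alpha_C\colon X\to Y$ for each non-base component $C$ of $\Delta(X,Y)$. Put $\alpha_C=0$ for the base component. Paths are composed from right to left, and $\varepsilon_X$ is the empty path at $X$. By induction on the size of $[X,Y]$, define a $1$-cochain $\omega_{X,Y}$ and a $0$-cochain $t_{X,Y}$ on $\Delta(X,Y)$, with values in $\varepsilon_Y\Bbbk Q\varepsilon_X$, by
\begin{align}
\omega_{X,Y}[a,b]&=\sum_{X<Z\leq\sigma(b)}t_{Z,Y}(b)\,t_{X,Z}(e_Za),\label{e:omega}\\
t_{X,Y}(b)&=\alpha_C-\omega_{X,Y}(\gamma_b)\qquad (b\in C).\label{e:t}
\end{align}
Here and below we put $t_{X,Z}(e_Z)=0$.

\begin{Thm}\label{t:presentation}
For each $X<Y$, choose $1$-cycles $z$ whose classes generate $H_1(\Delta(X,Y);\Bbbk)$, and let $I$ be the ideal of $\Bbbk Q$ generated by all the elements $\omega_{X,Y}(z)$. Then
\[\varphi(\varepsilon_X)=\eta_X,\qquad \varphi(\alpha_C)=\eta_Yr_C\eta_X\]
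defines an isomorphism $\Bbbk Q/I\to\Bbbk B$. If $\Bbbk$ is a field and the chosen classes are bases, then $I$ is admissible and the $\omega_{X,Y}(z)$ form a minimal system of relations.
\end{Thm}

\subsection{Proof of the presentation}
We shall write down the inverse of $\varphi$. Put $A=\Bbbk Q/I$. For $b\in B$ and $X\leq Y$ define elements of $A$ by
\[m_{X,Y}(b)=\begin{cases}\varepsilon_X, & \text{if } \sigma(b)\geq X \text{ and } X=Y\\ t_{X,Y}(e_Yb), & \text{if }\sigma(b)\geq X\text{ and } X<Y\\ 0, &\text{else,}\end{cases}\]
and let $m(b)=\sum_{X\leq Y}m_{X,Y}(b)$. Note that $m_{X,Y}(b)$ depends only on $e_Yb$.

\begin{Lemma}\label{l:mult}
One has $m(ba)=m(b)m(a)$ for all $a,b\in B$.
\end{Lemma}
\begin{proof}
We prove, by induction on the size of $[X,Y]$, that
\begin{equation}\label{e:mult}
m_{X,Y}(ba)=\sum_{X\leq Z\leq Y}m_{Z,Y}(b)\,m_{X,Z}(a).
\end{equation}
Both sides vanish unless $a,b\in B_{\geq X}$, and the case $X=Y$ is clear. Let $X<Y$. Write $t$ and $\omega$ for the cochains $t_{X,Y}$ and $\omega_{X,Y}$, with values taken in $A$, and put
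\[D(b,a)=\sum_{X<Z<Y}m_{Z,Y}(b)\,m_{X,Z}(a).\]
Thus $D(b,a)=\omega[a,b]$ if $a<b$ in $\Delta(X,Y)$.

We first show that $\omega$ is a cocycle. Let $a<b<c$ in $\Delta(X,Y)$, so that $a=ba$, $b=cb$ and $m_{Y,Y}(c)=0$. Two applications of the inductive hypothesis give
\begin{align*}
D(c,a)&=\sum_{X<Z<Y}\ \sum_{X\leq W\leq Z}m_{Z,Y}(c)\,m_{W,Z}(b)\,m_{X,W}(a)\\
&=D(c,b)+\sum_{X<W<Y}m_{W,Y}(cb)\,m_{X,W}(a)\\
&=D(c,b)+D(b,a).
\end{align*}
So $\omega$ vanishes on boundaries. By the definition of $I$, it then vanishes on all cycles. Evaluating it on the cycle $\gamma_a+[a,b]-\gamma_b$ and using~\eqref{e:t}, we get
\begin{equation}\label{e:edge}
t(a)=t(b)+D(b,a)\qquad\text{for } a<b \text{ in }\Delta(X,Y).
\end{equation}
This also holds for $a=b$. Indeed, only terms with $Z\leq\sigma(b)$ contribute to $D(b,b)$, and for these $m_{X,Z}(b)=t_{X,Z}(e_Z)=0$.

We return to~\eqref{e:mult}. Replacing $a,b$ by $e_Ya,e_Yb$ changes neither side, so assume that $a,b\in\Delta[X,Y]$. If $b=e_Y$, then both sides equal $t(a)$. If $b<e_Y$, then the right hand side is $t(b)+D(b,a)$. Since $e_Za=e_Zba$ for $Z\leq\sigma(b)$, we have $D(b,a)=D(b,ba)$. Now~\eqref{e:edge}, applied to $ba\leq b$, finishes the proof.
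\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:presentation}]
Regard $\varphi$ first as a homomorphism $\Bbbk Q\to\Bbbk B$. We claim that $\varphi(t_{X,Y}(b))=\eta_Yb\eta_X$ for $X<Y$ and $b\in\Delta[X,Y]$. This holds for $b=e_Y$ and for every root, because
\[\eta_Ye_Y\eta_X=\eta_Ye_Ye_X\eta_X=\eta_Y\eta_X=0.\]
For an edge $[a,b]$ of $\Delta(X,Y)$, insert $1=\sum_Z\eta_Z$ in the product $a=ba$. By~\eqref{e:absorb},
\[\eta_Ya\eta_X=\eta_Yb\eta_X+\sum_{X<Z\leq\sigma(b)}(\eta_Yb\eta_Z)(\eta_Ze_Za\eta_X).\]
By induction on the size of $[X,Y]$, this says that $\varphi(\omega_{X,Y}[a,b])=\eta_Y(a-b)\eta_X$. The claim now follows from~\eqref{e:t}. It also follows that $\varphi\circ\omega_{X,Y}$ vanishes on cycles, and so $\varphi$ factors through $A$.

By Lemma~\ref{l:mult}, $m$ extends to a multiplicative linear map $\Bbbk B\to A$. The claim shows that $\varphi(m(b))=\sum_{X,Y}\eta_Yb\eta_X=b$. Next, $m(e_X)\varepsilon_W=0$ unless $W\leq X$, and $m(e_X)\varepsilon_X=\varepsilon_X$ because $t_{X,Y}(e_Ye_X)=0$. Induction using~\eqref{e:eta} therefore gives
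\[m(\eta_X)=m(e_X)-\sum_{W<X}m(e_X)\varepsilon_W=\varepsilon_X.\]
Consequently $m(\varphi(\alpha_C))=\varepsilon_Ym(r_C)\varepsilon_X=t_{X,Y}(r_C)=\alpha_C$. Thus $m$ and $\varphi$ are mutually inverse.

Finally, let $\Bbbk$ be a field. The quiver $Q$ is acyclic and~\eqref{e:omega} involves only paths of length at least two, so $I$ is admissible. By a theorem of Bongartz (see~\cite[Theorem~4.1]{MSS}), a minimal system has $\dim\Ext^2_{\Bbbk B}(\Bbbk_X,\Bbbk_Y)$ relations from $X$ to $Y$. This number is $\dim H_1(\Delta(X,Y);\Bbbk)$ by Theorem~\ref{t:mss}, and so none of our relations can be omitted.
\end{proof}

\section{Ext-algebras and Koszul duals}\label{s:koszul}
In this section we make Theorem~\ref{t:mss} multiplicative and then turn to Koszulity.

\subsection{The cup product}
Let $\Bbbk$ be a commutative ring with unit. For $X\leq Y$ put
\[\EE^\bullet(X,Y)=C^\bullet(\Delta[X,Y],\Delta(X,Y);\Bbbk),\qquad \EE(B)=\bigoplus_{X\leq Y}\EE^\bullet(X,Y).\]
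An element of $\EE^p(X,Y)$ is a function on sequences $b_0\leq\cdots\leq b_p$ in $\Delta[X,Y]$ that vanishes unless the $b_i$ are distinct and $b_p=e_Y$. For $f\in\EE^p(X,Y)$ and $g\in \EE^q(Y,Z)$, define $f\smile g\in\EE^{p+q}(X,Z)$ by
\begin{equation}\label{e:cup}
(f\smile g)(b_0,\ldots,b_{p+q})=f(e_Yb_0,\ldots,e_Yb_p)\,g(b_p,\ldots,b_{p+q}).
\end{equation}
The first factor vanishes unless $\sigma(b_p)\geq Y$, and in that case the second factor is defined. Products of non-composable cochains are zero.

Let $P=\bigoplus_XP_X$ and let $\End(P)$ be its differential graded algebra of $\Bbbk B$-endomorphisms. We compose from left to right in this algebra, so the product is $T\cdot T'=T'\circ T$. The differential takes a map $T$ that lowers degrees by $p$ to $T\circ d-(-1)^pd\circ T$. The cohomology of $\End(P)$ is the opposite of the Yoneda algebra of $\bigoplus_X\Bbbk_X$.

\begin{Thm}\label{t:cup}
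The product~\eqref{e:cup} makes $\EE(B)$ a differential graded algebra, and there is a quasi-isomorphism of differential graded algebras $\EE(B)\to\End(P)$. In particular, the cohomology $H(B)$ of $\EE(B)$ is the opposite of the Yoneda algebra.
\end{Thm}
\begin{proof}
For $f\in\EE^p(X,Y)$ define $T_f\colon P_X\to P_Y$ by
\[T_f[b_0,\ldots,b_n]=f(e_Yb_0,\ldots,e_Yb_p)\,[b_p,\ldots,b_n]\]
if $n\geq p$, and by zero if $n<p$. If the coefficient is non-zero, then $b_p,\ldots,b_n$ lie in $B_{\geq Y}$. The formula remains valid for sequences with a repetition, both sides being zero.

We check that $T_f$ commutes with each $c\in B$. If $\sigma(c)\geq Y$, this follows from $e_Yc=e_Y$. Otherwise $c$ annihilates $P_Y$. In that case either $c$ annihilates $P_X$, or $T_f[cb_0,\ldots,cb_n]=0$ because $e_Ycb_p\neq e_Y$.

The map $T_f$ is the cap product with the pullback of $f$ along the simplicial map $b\mapsto e_Yb$. The boundary formula for cap products therefore gives $T_{\delta f}=T_f\circ d-(-1)^pd\circ T_f$. Also $T_g\circ T_f=T_{f\smile g}$, since $e_Ye_Z=e_Y$ for $Y\leq Z$.

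Composing $T_f$ with the augmentation $P_Y\to\Bbbk_Y$ yields the image of $f$ under the isomorphism of Theorem~\ref{t:mss}. Hence $f\mapsto T_f$ is injective, and it identifies $\EE(B)$ with a differential graded subalgebra of $\End(P)$. Since $P_X$ is a bounded complex of projective modules, the augmentation induces a quasi-isomorphism $\Hom_{\Bbbk B}(P_X,P_Y)\to\Hom_{\Bbbk B}(P_X,\Bbbk_Y)$ for all $X,Y$. So $f\mapsto T_f$ is a quasi-isomorphism as well.
\end{proof}

\subsection{Koszul duals}
For the rest of the paper $\Bbbk$ is a field. We call $\Bbbk B$ Koszul if it is so for some grading, and we write $\gr\Bbbk B$ for the graded algebra of the radical filtration. The algebra $\EE(B)$ is \emph{formal} if it is joined to $H(B)$ by a chain of quasi-isomorphisms of differential graded algebras respecting the idempotents indexed by $\Lambda$. The link between formality and Koszulity is a known principle, cf.~\cite{Ke02}; we include the argument in the form that we need.

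\begin{Cor}\label{c:formal}
The following are equivalent for a connected left regular band $B$.
\begin{enumerate}
\item $\Bbbk B$ is Koszul.
\item $\EE(B)$ is formal.
\item $\Bbbk B\cong\gr\Bbbk B$, and $H(B)$ is generated in degrees $0$ and $1$.
\end{enumerate}
If they hold, then $H(B)$ is the Koszul dual of $\Bbbk B$.
\end{Cor}
\begin{proof}
A Koszul algebra is generated in degrees $0$ and $1$, and its Koszul dual is the opposite of its Yoneda algebra~\cite{BGS}. A graded quotient of a path algebra is Koszul if and only if its Yoneda algebra is generated in degrees $0$ and $1$~\cite{GMV}. With Theorem~\ref{t:cup}, this gives the equivalence of (1) and (3), and the last statement.

Assume (1) and let $P'$ be the sum of the linear resolutions of the simple modules. Then $\End(P')$ is quasi-isomorphic to $\End(P)$. Give a homogeneous map weight $w$ if it lowers internal degrees by $w$. The differential preserves weights. By linearity, the part of $\End(P')$ of weight $w$ lies in degrees at least $w$ and has cohomology only in degree $w$. So the cocycles whose weight equals their degree span a subalgebra that maps isomorphically onto the cohomology. This proves (2).

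Assume (2) and put $H=H(B)$. The complex $P$ generates the bounded derived category of finite dimensional $\Bbbk B$-modules. By~\cite{Ke94} and formality, $\Hom_{\Bbbk B}(P,-)$ embeds this category fully faithfully in the derived category of differential graded $H$-modules. It takes the injective envelope $I_X$ of $\Bbbk_X$ to a module $M$ whose cohomology is one-dimensional, in degree $0$ and at the vertex $X$. A linear extension of $\Lambda$ gives a filtration of $M$ with one subquotient at each vertex. Only the one at $X$ has cohomology, so $M$ is quasi-isomorphic to the simple $H$-module at $X$. For $J=\bigoplus_XI_X$ we conclude that
\[\Ext^n_{\Bbbk B}(J,J)\cong\bigoplus_{i-j=n}\Ext^{i,j}_H(H^0,H^0),\]
where $j$ is the internal degree. The left hand side vanishes for $n\neq 0$, and so $H$ is Koszul. The case $n=0$ identifies $\Bbbk B$, up to passage to the opposite algebra, with the quadratic dual of $H$. Hence $\Bbbk B$ is Koszul.
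\end{proof}

The first condition in (3) cannot be dropped.

\begin{Example}[The pentagon]
Let $A=\{1,2,3,4\}$, $C=\{1,2,5\}$, $D=\{1,2,3,5\}$ and $E=\{1,\ldots,5\}$. For $i\in S\subseteq E$, let $S_i\colon E\to E$ send $S$ to $i$ and fix all other points. Let $B$ consist of the identity, which we attach to $S=\emptyset$, and the twelve maps
\[A_1,A_2,\qquad C_1,C_2,\qquad D_1,D_2,D_3,\qquad E_1,\ldots,E_5.\]
For these maps, $S_iT_j=(S\cup T)_i$ if $j\in S$; otherwise $S\subseteq T$ and $S_iT_j=T_j$. So $B$ is a monoid mapping onto the semilattice $(\{\emptyset,A,C,D,E\},\cup)$ with left zero fibers. By~\cite[Theorem~2.6]{MSS} it is a left regular band, and its support lattice is a pentagon.

Let $B$ act on the vector space with basis $x_1,\ldots,x_5$, and consider the new basis
\[v_\emptyset=x_1-x_2,\quad v_A=x_5-x_1,\quad v_C=x_3-x_1,\quad v_D=x_4-x_1,\quad v_E=x_1.\]
Then $S_iv_T$ lies in the span of the $v_U$ with $U\subseteq T$, and it is zero unless $S\subseteq T$. For fixed $T$, the vectors $T_iv_T$ are linearly independent. Thus $\Bbbk B$ embeds in the incidence algebra of the pentagon. Both have dimension $13$, so they are isomorphic.

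In every quiver presentation of this algebra, the one relation equates the side of length two with a non-zero multiple of the side of length three. So $\Bbbk B$ is not quadratic, and hence not Koszul. On the other hand, $\Ext$ over an incidence algebra is given by the cohomology of open intervals~\cite{Cibils}. The only non-zero space in degree above $1$ is therefore a one-dimensional $\Ext^2$. It is spanned by the Yoneda product along the short side, since that side is the quadratic term of the relation. Thus $H(B)$ is generated in degrees $0$ and $1$.
\end{Example}

\section{Cohen-Macaulay left regular bands}\label{s:cm}
We now compare the topology of $B$ with that of $\Lambda$. Homology has coefficients in the field $\Bbbk$. If $\Lambda$ is graded, then $\Bbbk B$ has the \emph{rank grading}, in which $\eta_Y\Bbbk B\eta_X$ has degree $\rk[X,Y]$.

\subsection{Linear resolutions}
The complex in the next proposition is of the kind used by Baclawski~\cite{Bac} for Cohen-Macaulay posets. For a CW left regular band it is the cellular resolution of~\cite{MSS}.

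\begin{Prop}\label{p:linear}
Suppose that $\Lambda$ is graded. Then the following are equivalent.
\begin{enumerate}
\item $\Delta(X,Y)$ is $(\rk[X,Y]-2)$-connected over $\Bbbk$ for all $X<Y$.
\item $\Bbbk B$ is Koszul for the rank grading.
\item $\Bbbk B$ is Koszul and each arrow of its quiver joins a covering pair.
\end{enumerate}
In this case, fix $X$ and put $B^q=\{b\in B_{\geq X}\mid \rk[X,\sigma(b)]\leq q\}$. Then the modules
\begin{equation}\label{e:W}
W_q=H_q(B^q,B^{q-1})\cong\bigoplus_{\rk[X,Y]=q}\Bbbk L_Y\otimes\til H_{q-1}(\Delta(X,Y)),
\end{equation}
with the connecting homomorphisms, form the minimal projective resolution of $\Bbbk_X$.
\end{Prop}
\begin{proof}
By Theorem~\ref{t:mss}, (1) says that $\Ext^n_{\Bbbk B}(\Bbbk_X,\Bbbk_Y)=0$ unless $n=\rk[X,Y]$. In the minimal graded resolution of $\Bbbk_X$, each copy of $\Bbbk B\eta_Y$ is generated in degree $\rk[X,Y]$. Hence (1) and (2) are equivalent, and they imply (3). If (3) holds, then the Yoneda algebra is generated in degrees $0$ and $1$. A non-zero $\Ext^n_{\Bbbk B}(\Bbbk_X,\Bbbk_Y)$ then requires a path of $n$ arrows from $X$ to $Y$, and so (1) holds.

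The chain complex of the pair $(B^q,B^{q-1})$ is the direct sum, over $b\in B^q\setminus B^{q-1}$, of the spans of the chains with maximum $b$. If $\sigma(b)=Y$, then left multiplication by $b$ identifies the chain complex of $(\Delta[X,Y],\Delta(X,Y))$ with the summand for $b$. An element $c\in B$ carries this summand to the one for $cb$, compatibly with these identifications, if $\sigma(c)\geq Y$, and annihilates it otherwise. This proves~\eqref{e:W}.

By (1), the pair $(B^q,B^{q-1})$ has homology only in degree $q$. As for cellular homology, it follows that $W_\bullet$ computes the homology of $B_{\geq X}$, and so it resolves $\Bbbk_X$. The resolution is minimal because consecutive terms have no indecomposable summand in common.
\end{proof}

\subsection{Intervals in the support semilattice}
The following lemma is a variant of the fiber theorems of Quillen~\cite{Quillen} and Baclawski~\cite{Bac}.

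\begin{Lemma}\label{l:fiber}
Suppose that $\Lambda$ is graded and $r=\rk[X,Y]\geq 2$. Put $N=\Delta(X,Y)\setminus L_X$. Assume that, whenever $X<Z<Y$, the open interval $(X,Z)$ is $(\rk[X,Z]-3)$-connected and $\Delta(Z,Y)$ is $(\rk[Z,Y]-2)$-connected. Then $N$ is $(r-3)$-connected if and only if the open interval $(X,Y)$ is. The same holds with connectivity over $\Bbbk$ throughout.
\end{Lemma}
\begin{proof}
Order the disjoint union $M$ of $(X,Y)$ and $N$ by adding the relations $Z<b$ for $Z\leq\sigma(b)$. The map that fixes $(X,Y)$ and sends $b$ to $\sigma(b)$ is an order preserving retraction lying below the identity. So $M$ is homotopy equivalent to $(X,Y)$.

Build $M$ from $N$ by adding the elements of $(X,Y)$ in order of increasing rank. When $Z$ is added, its link is the join $(X,Z)\ast\Delta(Z,Y)$. This join is $(r-3)$-connected, because
\[(\rk[X,Z]-3)+(\rk[Z,Y]-2)+2=r-3.\]
Attaching a cone over an $(r-3)$-connected subcomplex does not change homotopy in degrees at most $r-3$, and likewise for homology.
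\end{proof}

\begin{Thm}\label{t:hcm}
If $B$ is a connected CW left regular band, then each open interval of $\Lambda$ is homotopy Cohen-Macaulay.
\end{Thm}
\begin{proof}
Here $\Lambda$ is graded~\cite[Theorem~6.2]{MSS} and $\Delta(X,Y)$ is a sphere of dimension $r-1$, where $r=\rk[X,Y]$. We show by induction on $r$ that $(X,Y)$ is $(r-3)$-connected. There is nothing to prove for $r=1$. For $r\geq 2$, the complex $N$ is a deformation retract of the complement in $\Delta(X,Y)$ of the vertices of support $X$, as these form an antichain. An $(r-1)$-sphere with finitely many punctures is $(r-3)$-connected, and Lemma~\ref{l:fiber} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}(1)]
We first observe that each side of the equivalence forces $\Lambda$ to be graded and the conditions of Proposition~\ref{p:linear} to hold. If $B$ is Cohen-Macaulay, then $\Delta[X,Y]$ is pure. Maximal chains of $[X,Y]$ lift to maximal chains of $\Delta[X,Y]$, so $\Lambda$ is graded and condition (1) of the proposition holds. On the other side, $\Lambda$ is graded because its intervals are pure, and condition (3) is assumed.

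Let $r=\rk[X,Y]\geq 2$ and let $N$ be as in Lemma~\ref{l:fiber}. Since $\Delta(X,Y)$ is $(r-2)$-connected over $\Bbbk$, the long exact sequence of the pair gives
\begin{equation}\label{e:links}
\til H_i(N)\cong H_{i+1}(\Delta(X,Y),N)\cong\bigoplus_a\til H_i\bigl((a,e_Y)\bigr)\qquad(i\leq r-3).
\end{equation}
Here $a$ runs over the minimal elements of $\Delta(X,Y)$, and $(a,e_Y)$ is an open interval of $B$.

Suppose that $B$ is Cohen-Macaulay. Each $(a,e_Y)$ has dimension $r-2$ by purity, so the right hand side of~\eqref{e:links} vanishes. By Lemma~\ref{l:fiber} and induction on $r$, every interval $(X,Y)$ is $(r-3)$-connected over $\Bbbk$. Hence the open intervals of $\Lambda$ are Cohen-Macaulay.

Conversely, suppose that they are Cohen-Macaulay. Then the left hand side of~\eqref{e:links} vanishes by Lemma~\ref{l:fiber}. So each $(a,e_Y)$ is $(r-3)$-connected over $\Bbbk$, and it has dimension at most $r-2$. Every non-empty open interval $(a,b)$ of $B$ is isomorphic to one of these, by left multiplication by $e_{\sigma(b)}$. The remaining open intervals of $\Delta(X,Y)$, with a minimum and a maximum adjoined, are isomorphic to complexes $\Delta(X,Z)$. These have the required connectivity by Proposition~\ref{p:linear}. Thus $\Delta(X,Y)$ is Cohen-Macaulay.
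\end{proof}

\subsection{Homology CW left regular bands}
In this subsection $Q$ is the Hasse diagram of $\Lambda$ and $I$ is generated by the sum of its paths of length two. The first half of the next proof adapts that of~\cite[Theorem~6.2]{MSS}.

\begin{proof}[Proof of Theorem~\ref{t:B}(2)]
Let $B$ be a homology CW left regular band. By Theorem~\ref{t:B}(1) and Proposition~\ref{p:linear}, the open intervals of $\Lambda$ are Cohen-Macaulay and $\Bbbk B$ is Koszul, hence quadratic, for the rank grading. By Theorem~\ref{t:mss}, there is one arrow for each covering pair and one relation for each interval of rank two.

Take $X$ to be the minimum of $\Lambda$ in~\eqref{e:W}, and choose fundamental cycles. Then
\[\bigoplus_qW_q\cong\bigoplus_Y\Bbbk L_Y\cong\Bbbk B.\]
The differential becomes right multiplication by an element $u$ with $u^2=0$. We have $\eta_Yu=\sum_a\lambda_aa\eta_{\sigma(a)}$, where $a$ runs over the elements covered by $e_Y$. Each $\lambda_a$ is non-zero, because the fundamental cycle of a homology sphere involves every facet. Therefore $\eta_Yu\eta_Z\neq0$ if and only if $Y$ covers $Z$. Sending the arrow $Z\to Y$ to $\eta_Yu\eta_Z$ gives a graded surjection $\Bbbk Q\to\Bbbk B$. Its kernel contains $I$ since $u^2=0$, and it equals $I$ by the count of relations.

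Conversely, assume that the open intervals of $\Lambda$ are Cohen-Macaulay and that $\Bbbk B\cong\Bbbk Q/I$. The isomorphism induces a permutation of $\Lambda$ taking covering pairs to arrows of the quiver of $\Bbbk B$. These arrows point upward, so the permutation is order preserving and hence is an automorphism of $\Lambda$. We may therefore assume that it is the identity.

Any two maximal chains in an interval of $\Lambda$ are joined by a gallery. For a graded poset with this property, the quadratic dual of $\Bbbk Q/I$ is the incidence algebra of $\Lambda^{op}$~\cite[Theorem~7.5]{MSS}. The incidence algebra of a graded poset with Cohen-Macaulay open intervals is Koszul~\cite{Polo,Woodcock}. Thus $\Bbbk B$ is Koszul and $H(B)$ is this incidence algebra. By Theorem~\ref{t:B}(1), each $\Delta(X,Y)$ is Cohen-Macaulay, and its top reduced homology is one-dimensional. In particular, $\Delta(X,Y)$ consists of two points when $Y$ covers $X$.

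Let $\rk[X,Y]=2$. We claim that the graph $\Delta(X,Y)$ is a circle. It is connected and has a unique circuit. For each $Z\in(X,Y)$ it has two vertices of support $Z$, each of degree two. The product in $H(B)$ of the degree one classes for $X<Z$ and $Z<Y$ is non-zero. By~\eqref{e:cup}, the circuit therefore passes through a vertex of support $Z$. Now left multiplication by $e_Z$ maps the graph to $\Delta[X,Z]$, which is a path with two edges. It maps the two edges at either vertex of support $Z$ onto these two edges, and collapses all other edges. The image of the circuit is a $1$-cycle in a path, and so it is zero. Hence the circuit passes through both vertices of support $Z$. It thus contains every edge, and the claim follows.

It follows that, for all $X<Y$, each interval of length two in $\Delta(X,Y)$, with a minimum and a maximum adjoined, has exactly two middle elements. In other words, each face of codimension one lies in exactly two facets. The facets of any link are joined by galleries. So a top cycle of a link is determined by one coefficient and, if non-zero, involves every facet. A non-zero top cycle of $\Delta(X,Y)$ then induces a non-zero top cycle on every link. We conclude that $\Delta(X,Y)$ is a $\Bbbk$-homology sphere.
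\end{proof}

The proof also gives the remaining conclusions of the CW theory.

\begin{Cor}
Let $B$ be a homology CW left regular band over $\Bbbk$. Then $\Bbbk B$ is Koszul, with Koszul dual the incidence algebra of $\Lambda^{op}$, and~\eqref{e:W} is the minimal projective resolution of $\Bbbk_X$. The space $\Ext^q_{\Bbbk B}(\Bbbk_X,\Bbbk_Y)$ is one-dimensional if $X\leq Y$ and $q=\rk[X,Y]$, and is zero otherwise. The global dimension of $\Bbbk B$ is the dimension of the order complex of $B$.
\end{Cor}

\section{Examples from simplicial complexes}\label{s:ex}
In this section we separate the classes considered above and complete the proof of Theorem~\ref{t:C}.

\subsection{The monoid of a simplicial complex}
Let $K$ be a non-empty simplicial complex with vertex set $V$. Recall that $\{0,+,-\}^V$ is a left regular band monoid, in which $(xy)_v=x_v$ if $x_v\neq 0$ and $(xy)_v=y_v$ otherwise. Let $x^+$ and $x^0$ be the sets of coordinates at which $x$ is $+$ and $0$, respectively. The covectors $x$ with $x^+\neq\emptyset$ and $x^+\cup x^0\in K$ form a right ideal. Let $B(K)$ be this right ideal together with the identity $0$.

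The support map is $x\mapsto x^0$. Hence $\Lambda(B(K))$ consists of the non-maximal faces of $K$, including $\emptyset$, together with the maximum $V$.

\begin{Prop}\label{p:BK}
The monoid $B(K)$ is Cohen-Macaulay over $\Bbbk$ if and only if $K$ is. It is a homology CW left regular band over $\Bbbk$ if and only if $K$ is a $\Bbbk$-homology sphere. It is a CW left regular band if and only if $K$ and all its links are homeomorphic to spheres.
\end{Prop}
\begin{proof}
If $F\subsetneq G$ are non-maximal faces, then $\Delta(F,G)$ is the face poset of the boundary of a cube. The map $x\mapsto[x^+,(x^+\cup x^0)\setminus F]$ identifies $\Delta(F,V)$ with the poset of closed intervals in the poset of non-empty faces of $\link_K(F)$. This is the face poset of the cubical subdivision of $\link_K(F)$, and so it is homeomorphic to $\link_K(F)$; see~\cite{Walker}. The result follows, since being Cohen-Macaulay and being a homology sphere are topological properties~\cite{Munkres} that pass to links.
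\end{proof}

\begin{Example}[Three-manifolds]
Let $K$ triangulate a closed connected $3$-manifold. The quiver of $\Bbbk B(K)$ is then the Hasse diagram of the support lattice. By Proposition~\ref{p:linear}, $\Bbbk B(K)$ is Koszul if and only if $H_1(K;\Bbbk)=H_2(K;\Bbbk)=0$. For a lens space with fundamental group of prime order $p$, the algebra is Koszul precisely when $\Bbbk$ does not have characteristic $p$. For the Poincar\'e sphere, $B(K)$ is a homology CW left regular band over every field, but it is not a CW left regular band.
\end{Example}

\subsection{Collapsibility and shellability}
The obstruction that we use is due to Lickorish~\cite{Lick}; see also~\cite{BZ}. We give the argument because our complexes are not simplicial.

\begin{Lemma}\label{l:knot}
Let $\Sigma$ be a piecewise linear regular CW decomposition of $S^3$, and let $\kappa$ be a knot made of $n$ edges of $\Sigma$. If the removal of some open $3$-cell leaves a collapsible complex, then $\pi_1(S^3\setminus\kappa)$ can be generated by $n$ elements.
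\end{Lemma}
\begin{proof}
The collapse gives an acyclic matching on $\Sigma$ whose critical cells are one vertex and one $3$-cell. Transfer it to the dual decomposition. The duals of the cells not contained in $\kappa$ form a subcomplex that is a deformation retract of $S^3\setminus\kappa$. On this subcomplex the restricted matching has one critical vertex. Its critical edges are dual to the $2$-cells matched with edges of $\kappa$, so there are at most $n$ of them. The lemma follows from discrete Morse theory~\cite{Forman}.
\end{proof}

Every knot type occurs as a cycle of three edges in some triangulation of $S^3$; see~\cite{Lick,HZ}.

\begin{Thm}
Let $K$ be a triangulation of $S^3$ in which a cycle $\kappa$ of three edges is a connected sum of nine trefoils. Then $B(K)$ is a CW left regular band monoid of dimension four. Its CW complex is not collapsible, and its support lattice is not shellable.
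\end{Thm}
\begin{proof}
The first statement follows from Proposition~\ref{p:BK}. The knot $\kappa$ has $3^{10}$ Fox $3$-colorings, and these give distinct homomorphisms from its group to $S_3$. As $3^{10}>6^6$, the group cannot be generated by six elements.

The CW complex of $B(K)$ is a single $4$-cell attached to the cubical subdivision of $K$. A collapse must begin by removing the $4$-cell together with a $3$-cell. The knot $\kappa$ has six edges in the cubical subdivision, so what remains is not collapsible by Lemma~\ref{l:knot}.

The order complex of the proper part of $\Lambda(B(K))$ is the barycentric subdivision $K'$ of the $2$-skeleton of $K$. Suppose that it is shellable. Deleting the triangles that are attached along their entire boundary in a shelling leaves a collapsible complex $C$. The number of deleted triangles is the second Betti number of $K'$, which is one less than the number of tetrahedra of $K$. By Alexander duality, $S^3\setminus C$ is connected. So the deleted triangles, viewed as edges between the tetrahedra that they separate, form a spanning tree.

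Let $\Sigma$ have $2$-skeleton $K'$ and the tetrahedra of $K$ as its $3$-cells. After one $3$-cell is removed, $\Sigma$ collapses along the tree onto $C$, and then to a point. But $\kappa$ has six edges in $\Sigma$, which contradicts Lemma~\ref{l:knot}.
\end{proof}

Together with Theorem~\ref{t:hcm}, this proves Theorem~\ref{t:C}.

\end{document}
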